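\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\gen}{\mathfrak{L}}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of quantitative ergodicity\\ for switched dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Markov process that switches between finitely many contracting
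flows, at rates which are Lipschitz functions of the position. Bena\"im,
Le~Borgne, Malrieu and Zitt proved an explicit exponential bound for its
convergence in Wasserstein distance. We derive their theorem, with its
constants, from a single supermartingale. The proof gives a somewhat better
rate, and a two-state example shows that the resulting bound is attained in
the limit of constant jump rates.
\end{abstract}

\section{Introduction and main results}

Ordinary differential equations whose vector field changes at random times
appear as models of gene expression, of ion channels and of storage systems.
They belong to the piecewise deterministic Markov processes (PDMPs) of Davis
\cite{Davis}; see \cite{Malrieu} for a survey by examples. Their laws need not
converge in total variation, so that Wasserstein distances are the natural way
to measure the approach to equilibrium. For contracting flows and position
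dependent jump rates, an explicit bound was obtained by Bena\"im, Le~Borgne,
Malrieu and Zitt \cite[Theorem~1.15]{BLMZ}. Cloez and Hairer \cite{CH}
recovered exponential convergence in a much wider setting from a weak form of
Harris' theorem, with less explicit constants. More recently, Gaillard and
Herbach \cite{GH} have carried the method of \cite{BLMZ} over to bursting gene
networks, and Zhu and Zhang \cite{ZZ} have proved contraction for transport
costs that are affine in the distance, under further inequalities on the
coefficients.

The purpose of this note is to give a short and self-contained proof of the
main theorem of \cite{BLMZ}. The original argument dominates a coupling by a
real-valued companion process, cuts that process into a geometric number of
loops, bounds their Laplace transforms, and optimizes over two parameters. All
of these steps are replaced here by one drift inequality and the maximal
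inequality for supermartingales.

Fix a finite set $E$ of \emph{modes}, smooth vector fields $(F^i)_{i\in E}$ on
$\dR^d$, and nonnegative functions $a(\cdot,i,j)$ on $\dR^d$. The process
$Z=(X,I)$ on $\dR^d\times E$ solves $X_t'=F^{I_t}(X_t)$, while $I$ jumps from
$i$ to $j$ at rate $a(X_t,i,j)$. Its generator is
\begin{equation}\label{eq:gen}
Lf(x,i)=\langle F^i(x),\nabla_xf(x,i)\rangle
+\sum_{j\in E}a(x,i,j)\bigl(f(x,j)-f(x,i)\bigr).
\end{equation}
We write $\eta_t$ and $\tilde\eta_t$ for the laws of $Z_t$ under the initial
laws $\eta_0$ and $\tilde\eta_0$.

\begin{definition}
For two laws $\eta,\tilde\eta$ on $\dR^d\times E$, set
\[
\cW_1(\eta,\tilde\eta)=\inf\Bigl\{\dE|X-\tilde X|+\dP(I\neq\tilde I)\ :\
(X,I)\sim\eta,\ (\tilde X,\tilde I)\sim\tilde\eta\Bigr\}.
\]
\end{definition}

\subsection{Non constant jump rates}

The two hypotheses below are those of \cite{BLMZ}. They are in force
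throughout.

\begin{assumption}\label{as:rates}
For some $\underline a>0$ and $\kappa>0$, and all $x,\tilde x\in\dR^d$ and
$i,j\in E$,
\[
a(x,i,j)\geq\underline a
\quad\text{and}\quad
\sum_{k\in E}|a(x,i,k)-a(\tilde x,i,k)|\leq\kappa|x-\tilde x|.
\]
\end{assumption}

\begin{assumption}\label{as:fields}
For some $\alpha>0$, and all $x,\tilde x\in\dR^d$ and $i\in E$,
\[
\langle x-\tilde x,F^i(x)-F^i(\tilde x)\rangle\leq-\alpha|x-\tilde x|^2.
\]
\end{assumption}

Let $B$ be the closed ball of center $0$ and radius
$r=\max_i|F^i(0)|/\alpha$.

\begin{lemma}\label{lem:ball}
For all $t\geq0$, $(|X_t|-r)^+\leq e^{-\alpha t}(|X_0|-r)^+$. In particular,
$X$ never leaves $B$ if it starts there.
\end{lemma}

Three constants enter the main result. The first is any $b>0$ such that
\begin{equation}\label{eq:b}
b\leq a(x,i,j)+a(\tilde x,j,i)
\qquad\text{for all }x,\tilde x\in B\text{ and }i\neq j;
\end{equation}
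one may always take $b=2\underline a$. The other two are
$p=e^{-2r\kappa/\alpha}$ and
\[
\gamma=\frac{\alpha+b-\sqrt{(\alpha+b)^2-4p\alpha b}}{2},
\quad\text{the smaller root of}\quad
Q(s)=s^2-(\alpha+b)s+p\alpha b.
\]

\begin{theorem}\label{th:main}
If $\eta_0$ and $\tilde\eta_0$ are supported in $B\times E$, then for all
$t\geq0$,
\begin{equation}\label{eq:new}
\cW_1(\eta_t,\tilde\eta_t)\leq\bigl(1+2r(1+\gamma t)\bigr)e^{-\gamma t}.
\end{equation}
Consequently,
\begin{equation}\label{eq:old}
\cW_1(\eta_t,\tilde\eta_t)\leq(1+2r)(1+ct)
\exp\Bigl(-\frac{\alpha}{1+\alpha/\gamma}\,t\Bigr),
\qquad
c=\frac{\alpha}{\alpha+\gamma}\,
\frac{e\,p\alpha b}{\sqrt{(\alpha+b)^2-4p\alpha b}}.
\end{equation}
\end{theorem}

Estimate \eqref{eq:old} is Theorem~1.15 of \cite{BLMZ}, with the constants
given there. The rate in \eqref{eq:new} is larger by the factor
$1+\gamma/\alpha\in(1,2]$. (The expression for $c$ is undefined in the single
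case $r=0$, $b=\alpha$; the proof shows that any
$c\geq\alpha\gamma/(\alpha+\gamma)$ will do.)

\begin{remark}
In \cite{BLMZ}, $b$ is specified by asking that the first time $T$ at which
two independent copies of $Z$ are in the same mode be stochastically smaller
than an exponential variable of parameter $b$. Every such $b$ satisfies
\eqref{eq:b}: starting from $(x,i)$ and $(\tilde x,j)$ with $i\neq j$, as
$t\to0$,
\[
1-e^{-bt}\leq\dP(T\leq t)=\bigl(a(x,i,j)+a(\tilde x,j,i)\bigr)t+o(t).
\]
\end{remark}

\begin{corollary}\label{cor:inv}
The process $Z$ has exactly one invariant probability measure $\eta_\infty$.
It is supported in $B\times E$, so that \eqref{eq:new} and \eqref{eq:old} hold
with $\eta_\infty$ in place of $\tilde\eta_t$.
\end{corollary}

Several ingredients are borrowed. The coupling, the constants $p$ and $\gamma$,
and the idea of looking at the last time the two modes differ come from
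\cite{BLMZ}. A distance which is constant between different modes and concave
in $|x-\tilde x|$ within a mode is used in \cite{CH}, and drift inequalities
checked separately for equal and unequal modes are the basis of \cite{ZZ}.
Fitting a concave function to the generator of a coupling is the method of Chen
and Wang \cite{CW} and Eberle \cite{Eberle} for diffusions. What we add is the
particular function \eqref{eq:V}, whose drift inequality holds with rate exactly
$\gamma$, and its use in a maximal inequality.

The results are proved in Section~\ref{sec:proof}. In Section~\ref{sec:example}
we compare \eqref{eq:new} with the exact distance on a simple example.

\section{Non constant jump rates}\label{sec:proof}

Here is the idea. Two copies in the same mode at distance $u$ will be made to
separate at rate at most $\kappa u$, and $u$ decays at rate $\alpha$ until they
do. The probability that they ever separate is thus at most
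$1-e^{-\kappa u/\alpha}$. We use this quantity as a distance between them.

We write $D=2r$, so that $p=e^{-\kappa D/\alpha}$, and we suppose that $D>0$.
Only the inequality $D\geq\operatorname{diam}B$ is used, so that if $r=0$ one
can run the proof with any $D>0$ and let $D$ tend to $0$ in the final bound.

\begin{proof}[Proof of Lemma~\ref{lem:ball}]
Assumption~\ref{as:fields} with $\tilde x=0$ gives
$\langle x,F^i(x)\rangle\leq-\alpha|x|(|x|-r)$. Hence
$\frac{d}{dt}(|X_t|-r)\leq-\alpha(|X_t|-r)$ between jumps, whenever $|X_t|>r$.
It remains to integrate. As the rates are bounded on bounded sets, this also
shows that the jumps do not accumulate.
\end{proof}

\subsection{The coupling}

We define a PDMP $Y=(X,I,\tilde X,\tilde I)$ on $(B\times E)^2$, started from
any coupling of $\eta_0$ and $\tilde\eta_0$. In the state $(x,i,\tilde x,j)$,
the two positions follow $F^i$ and $F^j$, and the modes jump as follows.
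\begin{itemize}
\item If $i\neq j$, the two copies jump independently, each with its own rates.
\item If $i=j$, then for each $k\neq i$ both jump to $k$ at rate
$a(x,i,k)\wedge a(\tilde x,i,k)$, and the copy with the larger rate jumps to $k$
alone at rate $|a(x,i,k)-a(\tilde x,i,k)|$.
\end{itemize}
Each copy jumps to each $k$ with the total rate prescribed by \eqref{eq:gen},
so both are versions of $Z$. With $u=|x-\tilde x|\leq D$, we need only three
facts.
\begin{itemize}
\item[(a)] Different modes become equal at rate
$a(x,i,j)+a(\tilde x,j,i)\geq b$.
\item[(b)] Equal modes become different at rate at most $\kappa u$, by
Assumption~\ref{as:rates}.
\item[(c)] While the modes are equal, $u'\leq-\alpha u$, by
Assumption~\ref{as:fields}.
\end{itemize}
In (c), two solutions of the same equation either coincide or never meet, so
$u$ is continuously differentiable along the flow.

Let $\gen$ be the extended generator of $Y$. That is, $\gen f$ is the derivative
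of $f$ along the flow, plus the sum over all possible jumps of the rate times
the increment of $f$. The jump rates being bounded, Dynkin's formula
\cite[Theorem~26.14]{Davis} applies in the following form: if $f$ is bounded,
measurable, and continuously differentiable along the flow with bounded
derivative, then
\begin{equation}\label{eq:dynkin}
e^{\gamma t}f(Y_t)-\int_0^te^{\gamma s}(\gen f+\gamma f)(Y_s)\,ds
\quad\text{is a martingale.}
\end{equation}

\subsection{The supermartingale}

Since $Q(0)>0$ and $Q(p\alpha)=-p(1-p)\alpha^2<0$, we have $0<\gamma<p\alpha$.
Define
\begin{equation}\label{eq:V}
V(x,i,\tilde x,j)=
\begin{cases}
1-e^{-\kappa|x-\tilde x|/\alpha}&\text{if }i=j,\\
1-\gamma/\alpha&\text{if }i\neq j.
\end{cases}
\end{equation}
When $i=j$, we have $0\leq V\leq1-p<1-\gamma/\alpha$. Thus $V$ is maximal when
the modes differ.

\begin{lemma}\label{lem:drift}
On $(B\times E)^2$, one has $\gen V\leq-\gamma V$.
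\end{lemma}

\begin{proof}
Let $i=j$ and put $w=e^{-\kappa u/\alpha}$. By (c), the derivative of $V=1-w$
along the flow is at most $-\kappa uw$. A common jump leaves $V$ unchanged, and
a lone jump raises it by $w-\gamma/\alpha>0$. By (b),
\[
\gen V\leq-\kappa uw+\kappa u\Bigl(w-\frac\gamma\alpha\Bigr)
=-\gamma\,\frac{\kappa u}{\alpha}\leq-\gamma V.
\]
Let $i\neq j$. Then $V$ changes only when the modes become equal, and it then
drops by at least $p-\gamma/\alpha>0$. By (a),
\[
\gen V\leq-b\Bigl(p-\frac\gamma\alpha\Bigr)
=-\gamma\Bigl(1-\frac\gamma\alpha\Bigr)=-\gamma V,
\]
where the first equality is the equation $Q(\gamma)=0$.
\end{proof}

\subsection{Convergence rate}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By \eqref{eq:dynkin} and Lemma~\ref{lem:drift},
$M_t=e^{\gamma t}V(Y_t)/(1-\gamma/\alpha)$ is a nonnegative right-continuous
supermartingale. Moreover $M_0\leq1$, and $M_s=e^{\gamma s}$ whenever
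$I_s\neq\tilde I_s$. The classical maximal inequality
$\dP(\sup_sM_s\geq\ell)\leq\dE(M_0)/\ell$ therefore gives
\begin{equation}\label{eq:tail}
\dP\bigl(I_s\neq\tilde I_s\text{ for some }s\geq t\bigr)
\leq\dP\Bigl(\sup_sM_s\geq e^{\gamma t}\Bigr)\leq e^{-\gamma t}.
\end{equation}
Let $H=\sup\{s\geq0:I_s\neq\tilde I_s\}$, with $\sup\emptyset=0$. The distance
between the positions never exceeds $D$, and after time $H$ it decays at rate at
least $\alpha\geq\gamma$ by (c). Hence
$|X_t-\tilde X_t|\leq De^{-\gamma(t-H\wedge t)}$, and by \eqref{eq:tail},
\[
\dE|X_t-\tilde X_t|
\leq De^{-\gamma t}\Bigl(1+\int_0^t\gamma e^{\gamma s}\,\dP(H>s)\,ds\Bigr)
\leq D(1+\gamma t)e^{-\gamma t}.
\]
Adding $\dP(I_t\neq\tilde I_t)\leq e^{-\gamma t}$, which is contained in
\eqref{eq:tail}, we obtain \eqref{eq:new}.

To deduce \eqref{eq:old}, put $\lambda=\alpha\gamma/(\alpha+\gamma)\leq\gamma$.
The function $s\mapsto(1+s)e^{-s}$ decreases on $[0,\infty)$, so the right side
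of \eqref{eq:new} is at most $(1+2r)(1+\lambda t)e^{-\lambda t}$. Finally, if
$\tilde\gamma$ is the larger root of $Q$, then $p\alpha b=\gamma\tilde\gamma$
and $c=e\lambda\tilde\gamma/(\tilde\gamma-\gamma)\geq\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inv}]
The function $V$ is a distance on $B\times E$, because
$u\mapsto1-e^{-\kappa u/\alpha}$ is increasing and subadditive and $V$ is
maximal between different modes. It is comparable to
$|x-\tilde x|+\ind_{\{i\neq j\}}$, so the laws on the compact set $B\times E$
form a complete space for the associated Wasserstein distance. Since
$\dE V(Y_t)\leq e^{-\gamma t}\dE V(Y_0)$ for every initial coupling, the maps
$\eta_0\mapsto\eta_t$, $t>0$, are strict contractions of this space. They
commute, and hence share a unique fixed point $\eta_\infty$. Lastly, under any
invariant probability measure on $\dR^d\times E$, Lemma~\ref{lem:ball} gives,
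for $\varepsilon>0$,
\[
\dP(|X_0|>r+\varepsilon)=\dP(|X_t|>r+\varepsilon)
\leq\dP(|X_0|>r+\varepsilon e^{\alpha t})\xrightarrow[t\to\infty]{}0.
\]
Such a measure is therefore supported in $B\times E$, and equals $\eta_\infty$.
\end{proof}

\section{Example}\label{sec:example}

We use a one-dimensional version of the toy model found in the introductions of
\cite{BLMZ,CH}. Take $E=\{-1,1\}$, $F^i(x)=-\alpha(x-i)$ on $\dR$, and
$a\equiv\alpha/2$. Then $r=1$, we may choose $b=\alpha$, and every $\kappa>0$ is
admissible. As $\kappa\to0$ we have $\gamma\to\alpha$, and \eqref{eq:new}
becomes
\begin{equation}\label{eq:ex}
\cW_1(\eta_t,\tilde\eta_t)\leq(3+2\alpha t)e^{-\alpha t},
\end{equation}
whereas the exponential rate in \eqref{eq:old} tends to $\alpha/2$.

Start the two copies from $(1,1)$ and $(-1,-1)$. The means solve the linear
equations $\frac d{dt}\dE I_t=-\alpha\dE I_t$ and
$\frac d{dt}\dE X_t=-\alpha(\dE X_t-\dE I_t)$, whence
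\[
\dE I_t=-\dE\tilde I_t=e^{-\alpha t}
\quad\text{and}\quad
\dE X_t=-\dE\tilde X_t=(1+\alpha t)e^{-\alpha t}.
\]
For any coupling of $\eta_t$ and $\tilde\eta_t$,
\[
\dE|X_t-\tilde X_t|+\dP(I_t\neq\tilde I_t)
\geq\dE(X_t-\tilde X_t)+\tfrac12\dE(I_t-\tilde I_t)
=(3+2\alpha t)e^{-\alpha t}.
\]
So \eqref{eq:ex} is an equality for every $t\geq0$. In particular, the term
linear in $t$ cannot be removed from \eqref{eq:new} in general. We make no claim
of optimality when $\kappa r/\alpha$ is large.

\begin{thebibliography}{9}

\bibitem{BLMZ}
M.~Bena\"im, S.~Le~Borgne, F.~Malrieu and P.-A.~Zitt,
\emph{Quantitative ergodicity for some switched dynamical systems},
Electron. Commun. Probab. \textbf{17} (2012), no.~56, 1--14.

\bibitem{CW}
M.-F.~Chen and F.-Y.~Wang,
\emph{Estimation of spectral gap for elliptic operators},
Trans. Amer. Math. Soc. \textbf{349} (1997), 1239--1267.

\bibitem{CH}
B.~Cloez and M.~Hairer,
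\emph{Exponential ergodicity for Markov processes with random switching},
Bernoulli \textbf{21} (2015), 505--536.

\bibitem{Davis}
M.~H.~A.~Davis,
\emph{Markov models and optimization},
Chapman \& Hall, London, 1993.

\bibitem{Eberle}
A.~Eberle,
\emph{Reflection couplings and contraction rates for diffusions},
Probab. Theory Related Fields \textbf{166} (2016), 851--886.

\bibitem{GH}
M.~Gaillard and U.~Herbach,
\emph{Quantitative ergodicity for gene regulatory networks with transcriptional
bursting}, arXiv:2605.08345 (2026).

\bibitem{Malrieu}
F.~Malrieu,
\emph{Some simple but challenging Markov processes},
Ann. Fac. Sci. Toulouse Math. \textbf{24} (2015), 857--883.

\bibitem{ZZ}
Y.~Zhu and Y.~Zhang,
\emph{Mode-weighted transport certificates for state-dependent reflected
switching diffusions}, arXiv:2608.01992 (2026).

\end{thebibliography}

\end{document}
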